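\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\okey}{\mathcal{O}_K}
\newcommand{\okbar}{\mathcal{O}_{\bar{K}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\hG}{\hat{\Gamma}}

\begin{document}

\title[Canonical subgroups via a factorization]{Canonical subgroups via a factorization of the multiplication by $p$}
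\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattori proved that a truncated Barsotti-Tate group of level $n$ over a complete discrete valuation ring of mixed characteristic $(0,p)$ has a canonical subgroup once its Hodge height is below $1/(p^{n-2}(p+1))$. We give an elementary proof of all parts of his theorem, uniform in the prime $p$. The level one subgroup is cut out by $d$ equations $x_i^p=\sum_j Z_{ij}x_j$, which we obtain by factoring the power series $[p]$. No Dieudonn\'e theory and no classification of finite flat group schemes is used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$ and a complete discrete valuation field $K$ of mixed characteristic $(0,p)$, with valuation ring $\okey$, uniformizer $\pi$ and algebraic closure $\Kbar$. The valuation $v$ on $\Kbar$ satisfies $v(p)=1$. The ideals of $\okey$ and $\okbar$ formed by the elements of valuation at least $i$ are written $m_K^{\geq i}$ and $m_{\Kbar}^{\geq i}$.

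Consider an elliptic curve over $\okey$ whose Hasse invariant has valuation less than $p/(p+1)$. Lubin and Katz read off from the power series $[p]$ of its formal group that the $p$-torsion points nearest to the origin form a subgroup of order $p$ lifting the Frobenius kernel (\cite{Ka}). This is the canonical subgroup. Coleman later described it by an explicit equation of the form $x^p=zx$ (\cite{Col}).

In higher dimension, canonical subgroups were constructed by Abbes-Mokrane (\cite{AM}), Andreatta-Gasbarri (\cite{AG}), Tian (\cite{Ti1}) and Fargues (\cite{Fa}), among others. Rabinoff (\cite{Ra}) worked with the formal group, by means of displays and tropical geometry, and reached the bound $(p-1)/p^n$ at level $n$. The bound $1/(p^{n-2}(p+1))$ of the elliptic case was attained by Hattori (\cite{Ha1}, and \cite{Ha2} for $p=2$) through the Breuil-Kisin classification. Since then, Scholze has given a short construction by deformation theory, which at level one requires Hodge height less than $1/2$ (\cite[Section III.2]{Sch}), and Nath has recovered Hattori's bound over perfectoid rings from prismatic Dieudonn\'e theory (\cite{Na}).

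The aim of this paper is to prove Hattori's theorem by a direct computation with the power series $[p]$.

We need some notation. Let $\cG$ be a finite flat commutative group scheme over $\okey$, with Cartier dual $\cG^\vee$ and module of invariant differentials $\omega_\cG\simeq\oplus_i\okey/(c_i)$. Its degree is $\deg(\cG)=\sum_i v(c_i)$. A point $a\in\cG(\okbar)$ is the same as a character $a^\vee$ of $\cG^\vee$ over $\okbar$, and we set $\HT(a)=(a^\vee)^*(dT/T)\in\omega_{\cG^\vee}\otimes\okbar$. The Hodge-Tate map $\HT_i$ is the reduction of $\HT$ modulo $m_{\Kbar}^{\geq i}$. The lower and upper ramification subgroup schemes $\cG_i$, $\cG^j$ and $\cG^{j+}$ are indexed by means of $v$, as recalled in Section \ref{review}.

If $\cG$ is a Barsotti-Tate group, truncated or not, its Hodge height $\Hdg(\cG)\in[0,1]$ is the truncated valuation of $\det\Lie(V)$, where $V$ is the Verschiebung of $\cG$ modulo $p$. One has $\Hdg(\cG^\vee)=\Hdg(\cG)$ (\cite[Proposition 2]{Fa}), so this agrees with the definition in \cite{Ha1}.

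\begin{thm}\label{main}
Let $p$ be any prime. Consider a truncated Barsotti-Tate group $\cG$ over $\okey$ of level $n$, height $h$ and dimension $d$, where $0<d<h$. Assume that $w=\Hdg(\cG)$ satisfies $w<1/(p^{n-2}(p+1))$, and set $\delta_n=w(p^n-1)/(p-1)$.
\begin{enumerate}
\item[(1)] The group $\cG$ has a finite flat closed subgroup scheme $\cC_n$ of order $p^{nd}$, its level $n$ canonical subgroup, whose reduction modulo $m_K^{\geq 1-p^{n-1}w}$ is the kernel of the iterated Frobenius $F^n$, and for which the following hold.
\begin{enumerate}
\item[(a)] $\deg(\cG/\cC_n)=\delta_n$.
\item[(b)] The level $n$ canonical subgroup $\cC'_n$ of $\cG^\vee$ is $(\cG/\cC_n)^\vee$. That is, $\cC_n(\okbar)$ and $\cC'_n(\okbar)$ are orthogonal complements under the Cartier pairing.
\item[(c)] For $n=1$, one has $\cC_1=\cG_{(1-w)/(p-1)}=\cG^{pw/(p-1)+}$.
\end{enumerate}
\item[(2)] The points of $\cC_n$ have the following structure.
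\begin{enumerate}
\item[(d)] $\cC_n(\okbar)\simeq(\bZ/p^n\bZ)^d$.
\item[(e)] For $1\leq i\leq n-1$, the level $i$ canonical subgroup of $\cG[p^i]$ is the scheme-theoretic closure of $\cC_n(\okbar)[p^i]$.
\end{enumerate}
\item[(3)] If $w<(p-1)/p^n$, then $\cC_n(\okbar)=\Ker(\HT_{n-\delta_n})$.
\item[(4)] $\cC_n=\cG^{j+}$ whenever $p\delta_n/(p-1)\leq j<(p-w)/(p-1)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{Ha1} and is slightly stronger. In that theorem, $p$ is odd, (2) is stated for $w<(p-1)/(p^n-1)$, and (4) is stated for $w<1/(2p^{n-1})$ and the smaller range $j<p(1-w)/(p-1)$.

The idea of the proof is to imitate the relation $p=VF$ in characteristic zero. We show that in suitable coordinates, $[p]$ is the composite of two maps
\[
x\longmapsto y=x^{[p]}-Zx,\qquad y\longmapsto U'y+Ay^{[p]},
\]
where the exponent $[p]$ means the entrywise $p$-th power and the matrices $Z$, $U'$ and $A$ are allowed to depend on $x$. Here $Z$ vanishes modulo $m_K^{\geq 1-w}$. The equation $y=0$ then visibly defines a finite flat lift of the Frobenius kernel, and $\det Z(0)$ gives its degree. The shape of the second map shows that the solutions of $y=0$ are exactly the $p$-torsion points in a ball, so they form a group. The higher levels follow by iterating the quotient by this group.

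Besides the basic theory of Barsotti-Tate groups and the equality $\Hdg(\cG^\vee)=\Hdg(\cG)$, we quote only Grothendieck's lifting theorem and the functoriality of the upper ramification filtration. The proof in \cite{Ha1} uses these as well. We dispense with its other ingredients: the Breuil-Kisin classification with its duality, the crystalline description of the Hodge filtration and of the Hodge-Tate map, the comparison of ramification in equal and mixed characteristic, and the duality between upper and lower ramification.

Several steps come from earlier work. Expansions of $[p]$ in well-chosen coordinates also occur in \cite{Ra} and \cite{Ha3}, and our coordinates are a truncated form of those given by Cartier's $p$-typical curves. The fixed point equation for $Z$ is a counterpart of the recursion solved on a Breuil-Kisin module in \cite[Lemma 3.3]{Ha1}, and converges because of the same inequality $p(1-w)>w$. Lemma \ref{gap} and the passage to level $n$ in (4) are due to Tian (\cite[Theorems 1 and 2.5]{Ti2}). The iteration and the counting argument in (3) follow Fargues (\cite[Th\'eor\`eme 5 and Proposition 13]{Fa}) and \cite{Ha1}. All of these steps are proved below.

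\section{Review of formal groups and their ramification}\label{review}

Tuples are written as columns. For a tuple or a matrix $M$, we let $M^{[q]}$ be the result of raising each entry to the $q$-th power. If the entries lie in $\Kbar$, then $v(M)$ is the least of their valuations. For $M\in M_d(\okbar)$ and $a\in\okbar^d$, multiplication by the adjugate matrix gives
\begin{equation}\label{adj}
v(Ma)\leq v(a)+v(\det M).
\end{equation}

\subsection{Isogenies and ramification subgroups}

Let $\Gamma$ be a Barsotti-Tate group of dimension $d$ over $\okey$ and let $\hG$ be the formal Lie group attached to its identity component (\cite{Ta}). Coordinates on $\hG$ are a tuple $x$ of functions vanishing at the origin with $\cO(\hG)=\okey[[x_1,\ldots,x_d]]$. Grothendieck's lifting theorem says that, if the residue field of $K$ is perfect, then every truncated Barsotti-Tate group of level $n$ over $\okey$ is of the form $\Gamma[p^n]$ (\cite[Th\'eor\`eme 4.4 (e)]{Il}).

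Let $f:\Gamma\to\Gamma'$ be an isogeny and let $x'$ be coordinates on $\hG'$. The identity component of $\Ker(f)$ is defined in $\hG$ by the equations $f^*x'=0$. Hence
\begin{equation}\label{degree}
\deg(\Ker(f))=v(\det\Lie(f)),
\end{equation}
and this number is additive under composition. Suppose that $g:\Gamma'\to\Gamma$ satisfies $gf=p^n$. Then
\begin{equation}\label{dual}
\Gamma[p^n]/\Ker(f)\simeq\Ker(g),\qquad \Ker(g^\vee)=(\Gamma[p^n]/\Ker(f))^\vee\subseteq\Gamma^\vee[p^n].
\end{equation}
The isomorphism is induced by $f$, and the equality holds because $g$ maps $\Gamma'[p^n]$ onto $\Ker(f)$.

For an $\okbar$-valued point $a$ of $\hG$ or of a finite flat group scheme $\cG$, let $v(a)$ be the least valuation of the values at $a$ of the augmentation ideal. It is unchanged by closed immersions, it is positive exactly on the identity component, and on $\hG$ it equals $v(x(a))$ for any coordinates $x$. The lower ramification subgroup scheme $\cG_i$ is the scheme-theoretic closure of the group
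\[
\{a\in\cG(\okbar)\mid v(a)\geq i\}=\Ker(\cG(\okbar)\to\cG(\okbar/m_{\Kbar}^{\geq i})).
\]
Since $\cG$ is generically \'etale, any flat closed subscheme of $\cG$ is the closure of its $\okbar$-valued points, and the number of these points is its rank.

We need the upper ramification subgroup schemes only for $\cG=\Ker(f)$ with $f$ as above. For a rational number $j>0$, consider the affinoid
\[
N^j(f)=\{a\in\hG(\okbar)\mid v(f(a))\geq j\}
\]
in the open unit polydisc. Then $\cG^j$ is the closure of the group of points of $\cG$ lying on the geometric connected component of the origin in $N^j(f)$. For $j\geq 0$, one sets $\cG^{j+}=\bigcup_{j'>j}\cG^{j'}$. This filtration depends only on $\cG$ and commutes with extensions of complete discrete valuation fields. A faithfully flat homomorphism $\cG\to\cH$ maps $\cG^j(\okbar)$ onto $\cH^j(\okbar)$. For these facts, see \cite[2.1.5, 2.3.2 and 2.3.5]{AM} and the summary in \cite[Section 1]{Ti2}.

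\begin{lem}[Tian]\label{gap}
Let $f:\Gamma\to\Gamma'$ be an isogeny and put $\delta=\deg(\Ker(f))$.
\begin{enumerate}
\item[(1)] Every non-zero point $a$ of $\Ker(f)$ satisfies $v(a)\leq\delta/(p-1)$.
\item[(2)] $\Ker(f)^j=0$ for $j>p\delta/(p-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The logarithm of $\hG$ has integral partial derivatives, so its terms of degree less than $p$ are integral. Take this truncated logarithm as coordinates $x$, and choose $x'$ likewise on $\hG'$. As $f$ is linear in terms of the logarithms, we have $f^*x'\equiv Lx$ modulo terms of degree at least $p$, where $v(\det L)=\delta$ by (\ref{degree}). If $a\neq 0$ and $v(a)>\delta/(p-1)$, then $v(La)\leq v(a)+\delta<pv(a)$ by (\ref{adj}), and therefore
\[
v(f(a))=v(La)\leq v(a)+\delta.
\]
This gives (1). It also shows that each point of $N^j(f)$ satisfies either $v(a)\leq\delta/(p-1)$ or $v(a)\geq j-\delta$. For $j>p\delta/(p-1)$ these two loci are disjoint. Each is a finite union of rational subdomains, hence a union of connected components. The second contains the origin and, by (1), no other point of $\Ker(f)$.
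\end{proof}

\subsection{Taylor expansion on the Frobenius kernel}

Let $\frF$ be a commutative formal Lie group of dimension $d$ over a ring $R$ of characteristic $p$. In any coordinates $z$, its Frobenius kernel is defined by the ideal $J=(z_1^p,\ldots,z_d^p)$. Choose a basis $D_1,\ldots,D_d$ of $\Lie(\frF)$, viewed as commuting invariant derivations of $\cO(\frF)$. For $f\in\cO(\frF)$, put
\[
\tau(f)=\sum_{0\leq\alpha_1,\ldots,\alpha_d<p}(D^\alpha f)(0)\,\frac{t^\alpha}{\alpha!}\ \in R[t_1,\ldots,t_d]/(t_1^p,\ldots,t_d^p).
\]

\begin{lem}\label{taylor}
The map $\tau$ induces an isomorphism of $R$-algebras from $\cO(\frF)/J$ onto $R[t]/(t^{[p]})$. Moreover, a character $\chi:\Ker(F)\to\Gm$ with $\chi^*(dT/T)=0$ is trivial.
\end{lem}

\begin{proof}
By the Leibniz rule, $\tau$ is a ring homomorphism. The elements $\tau(z_i)$ have no constant term and their linear terms form an invertible matrix. Thus $\tau$ kills $J$ and is surjective. Since both algebras are free of rank $p^d$, the first assertion follows. For a character $\chi$, the invariance of $D_i$ gives $D_i\chi=(D_i\chi)(0)\chi$. If $\chi^*(dT/T)=0$, this vanishes for all $i$, so $\tau(\chi)=1$.
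\end{proof}

\subsection{A normal form for the multiplication by $p$}

Using different coordinates on the source and on the target, we can diagonalize $[p]$ modulo $(p,x^{[p^2]})$.

\begin{lem}\label{normal}
Suppose $w=\Hdg(\Gamma)<1$. After a finite extension of $K$, there are two systems of coordinates $x$ and $X$ on $\hG$ such that
\begin{equation}\label{nf}
[p]^*X=Ux^{[p]}+Ax^{[p^2]}+pBx,
\end{equation}
where $A\in M_d(\okey[[x]])$, $B\in GL_d(\okey[[x]])$, and $U=\mathrm{diag}(u_1,\ldots,u_d)$ with $u_i\in\okey$ and $\sum_iv(u_i)=w$.
\end{lem}

\begin{proof}
Let $\frF$ be the reduction of $\hG$ modulo $p$ and let $V:\frF^{(p)}\to\frF$ be its Verschiebung. By the theory of elementary divisors, there are bases $(D_i)$ of $\Lie(\frF)$ and $(D'_i)$ of $\Lie(\frF^{(p)})$ with $\Lie(V)D'_i=u_iD_i$, where $u_i\in\okey$ and $\sum_iv(u_i)=w$. Let $\tau$ and $\tau'$ be the corresponding Taylor expansions. From $D'_i\circ V^*=u_iV^*\circ D_i$, we get
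\[
\tau'(V^*f)(t_1,\ldots,t_d)=\tau(f)(u_1t_1,\ldots,u_dt_d).
\]
By Lemma \ref{taylor}, there are coordinates $X$ on $\frF$ and $Y$ on $\frF^{(p)}$ with $\tau(X_i)=t_i=\tau'(Y_i)$, and they satisfy
\begin{equation}\label{verschiebung}
V^*X_i\equiv u_iY_i\mod(Y_1^p,\ldots,Y_d^p).
\end{equation}

Let $X'$ be the coordinates on $\frF^{(p)}$ obtained from $X$ by base change, so that $F^*X'_i=X_i^p$. Only the class of $Y_i$ modulo $((X')^{[p]})$ was prescribed, so we may take $Y_i$ to be a polynomial in $X'$. After a finite extension of $K$, its coefficients are $p$-th powers: $Y_i=\sum_\alpha c_{i,\alpha}^p(X')^\alpha$. Then the functions $x_i=\sum_\alpha c_{i,\alpha}X^\alpha$ are coordinates on $\frF$ with $F^*Y_i=x_i^p$. Applying $F^*$ to (\ref{verschiebung}) gives
\[
[p]^*X_i\equiv u_ix_i^p\mod(x_1^{p^2},\ldots,x_d^{p^2}).
\]
Lifting $x$ and $X$ to coordinates on $\hG$, we obtain (\ref{nf}) with $A,B\in M_d(\okey[[x]])$. Since $\Lie([p])=p$, the matrix $B(0)$ is the Jacobian matrix of $X$ with respect to $x$ at the origin. Hence $B$ is invertible.
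\end{proof}

\section{Level one canonical subgroup}

We first treat the $p$-torsion of a Barsotti-Tate group. The subgroup $\cC$ below will be called the canonical subgroup of $\Gamma$.

\begin{thm}\label{levelone}
Let $\Gamma$ be a Barsotti-Tate group over $\okey$ of height $h$ and dimension $d$, where $0<d<h$. Assume $w=\Hdg(\Gamma)<p/(p+1)$, and put $r=(1-w)/(p-1)$ and $\cC=\Gamma[p]_r$.
\begin{enumerate}
\item[(1)] $\cC$ has order $p^d$ and reduces to $\Ker(F)$ modulo $m_K^{\geq 1-w}$.
\item[(2)] $\deg(\Gamma[p]/\cC)=w$.
\item[(3)] The canonical subgroup $\cC'$ of $\Gamma^\vee$ is $(\Gamma[p]/\cC)^\vee$.
\item[(4)] For $w/(p-1)<b\leq 1-w$, the kernel of $\HT_b$ on $\Gamma[p](\okbar)$ is contained in $\cC(\okbar)$.
\item[(5)] $\cC\subseteq\Gamma[p]^{1+r}$.
\end{enumerate}
\end{thm}

\begin{proof}
Each assertion can be checked after a finite extension of $K$, so we may fix coordinates as in Lemma \ref{normal}. We identify points of $\hG$ with their $x$-coordinates. We begin by observing that any lift of the Frobenius kernel lies in $\cC$.

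\begin{lem}\label{frob}
Let $\cD$ be a flat closed subscheme of $\Gamma[p]$ containing the zero section. If its reduction modulo $m_K^{\geq 1-w}$ is contained in $\Ker(F)$, then $\cD\subseteq\cC$.
\end{lem}

\begin{proof}
Write $\cO(\cD)=\okey\oplus I$, where $I$ is the ideal of the zero section. By assumption, $f^p\in m_K^{\geq 1-w}I$ for all $f\in I$. Thus any point $a$ of $\cD$ satisfies $pv(a)\geq 1-w+v(a)$, which means $v(a)\geq r$.
\end{proof}

The next lemma produces such a lift. It is the main step of the paper.

\begin{lem}\label{factor}
There exists $W\in GL_d(\okey[[x]])$ such that, with $Z=pU^{-1}W$ and $y=x^{[p]}-Zx$, we have
\begin{equation}\label{fac}
[p]^*X=U'y+Ay^{[p]}\quad\text{for some }U'\in GL_d(\okey[[x]])\,U.
\end{equation}
\end{lem}

\begin{proof}
First let the entries of $Z$ be indeterminates, and put $y=x^{[p]}-Zx$. The entries of $x^{[p^2]}-Z^{[p]}x^{[p]}-y^{[p]}$ are integral polynomials divisible by $p$, and they vanish both for $x=0$ and for $Z=0$. Hence
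\[
x^{[p^2]}=y^{[p]}+Z^{[p]}x^{[p]}+pQ(Z,x)x
\]
for a matrix $Q$ of integral polynomials with $Q(0,x)=0$. Put $U'=U+AZ^{[p]}$. Substituting this identity and then $x^{[p]}=y+Zx$ into (\ref{nf}), we find
\begin{align*}
[p]^*X&=U'x^{[p]}+Ay^{[p]}+p(B+AQ)x\\
&=U'y+Ay^{[p]}+(U'Z+pB+pAQ)x.
\end{align*}
For $Z=pU^{-1}W$, the last matrix in parentheses is zero if and only if
\begin{equation}\label{fixed}
W=-B-AQ(Z,x)-AZ^{[p]}U^{-1}W.
\end{equation}
The $(i,j)$-entries of $Z$ and of $Z^{[p]}U^{-1}$ are $(p/u_i)W_{ij}$ and $(p/u_i)^pu_j^{-1}W_{ij}^p$, and
\[
v(p/u_i)\geq 1-w>0,\qquad v((p/u_i)^pu_j^{-1})\geq p(1-w)-w>0.
\]
So the right-hand side of (\ref{fixed}) is the sum of $-B$ and a matrix of polynomials in the $W_{ij}$ with coefficients in $\pi\okey[[x]]$. It is therefore a contraction of the $\pi$-adically complete module $M_d(\okey[[x]])$, and has a fixed point $W$. This matrix is invertible, as $W\equiv-B$ modulo $\pi$. Finally, $U'=(1+AZ^{[p]}U^{-1})U$, and the first factor is congruent to $1$ modulo $\pi$.
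\end{proof}

Put $\cY=\Spec(\okey[[x]]/(y))$. Since $y\equiv x^{[p]}$ modulo $m_K^{\geq 1-w}$, the elements $y_1,\ldots,y_d,\pi$ form a system of parameters of the regular local ring $\okey[[x]]$, and thus a regular sequence. So $\cY$ is finite flat of rank $p^d$ over $\okey$, and its reduction modulo $m_K^{\geq 1-w}$ is $\Ker(F)$. It contains the zero section, and it lies in $\Gamma[p]$ by (\ref{fac}). Lemma \ref{frob} gives $\cY\subseteq\cC$.

Conversely, take $a\in\cC(\okbar)$ and put $c=y(a)$. Then
\[
v(c)\geq\min\{pr,\,1-w+r\}=pr>w/(p-1).
\]
On the other hand, (\ref{fac}) gives $U'(a)c=-A(a)c^{[p]}$, whence $pv(c)\leq v(c)+w$ by (\ref{adj}). These inequalities force $c=0$. Therefore $\cC=\cY$, which proves (1).

Let $\phi:\Gamma\to\Gamma/\cC$ be the quotient map and let $\psi:\Gamma/\cC\to\Gamma$ be the isogeny with $\psi\phi=p$. The linear part of $y$ is $-Z(0)x$, so that $\deg(\cC)=v(\det Z(0))=d-w$. By (\ref{degree}) and (\ref{dual}), the group $\Gamma[p]/\cC\simeq\Ker(\psi)$ has degree $w$. This is (2).

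By (1), modulo $m_K^{\geq 1-w}$ there is an isomorphism $\Gamma/\cC\simeq\Gamma^{(p)}$ which turns $\phi$ into $F$. It turns $\psi$ into $V$, and thus $\psi^\vee$ into the Frobenius of $\Gamma^\vee$. Lemma \ref{frob} applied to $\Gamma^\vee$ shows that $(\Gamma[p]/\cC)^\vee=\Ker(\psi^\vee)$ is contained in $\cC'$. Both groups have order $p^{h-d}$, and (3) follows.

For (4), suppose $\HT_b(a)=0$ and put $R=\okbar/m_{\Kbar}^{\geq b}$. Since $b\leq 1-w$, the group $\cC'\times\Spec(R)$ is the Frobenius kernel of the formal group of $\Gamma^\vee$ over $R$. By Lemma \ref{taylor}, the restriction of $a^\vee$ to it is trivial. By (3), this restriction is the image of $a$ in $(\Gamma[p]/\cC)(R)$. Hence the point $\phi(a)$ of $\Ker(\psi)$ satisfies $v(\phi(a))\geq b>w/(p-1)$. Now (2) and Lemma \ref{gap} (1) give $\phi(a)=0$.

For (5), note that $(p^2-1)r=(p+1)(1-w)>1$. Thus (\ref{nf}) shows
\[
([p]^*X)(a)\equiv Ua^{[p]}\mod m_{\Kbar}^{\geq 1+r}\qquad\text{whenever }v(a)\geq r.
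\]
Take $a\in\cC(\okbar)$ and $t\in\okbar$. Applying this congruence to the tuples $ta$ and $a$, we obtain
\[
([p]^*X)(ta)\equiv t^pUa^{[p]}\equiv t^p([p]^*X)(a)=0\mod m_{\Kbar}^{\geq 1+r}.
\]
So $t\mapsto ta$ maps the closed unit disc into $N^{1+r}([p])$. The disc is connected and its image contains $0$ and $a$. Hence $a$ lies in $\Gamma[p]^{1+r}$.
\end{proof}

\section{Higher canonical subgroups}

We now deduce the main theorem by iterating the quotient by the canonical subgroup.

\begin{proof}[Proof of Theorem \ref{main}]
Put $r_i=(1-p^iw)/(p-1)$ for $0\leq i\leq n-1$. Define finite flat closed subgroup schemes $0=\cC_0\subseteq\cdots\subseteq\cC_n$ of $\cG$ over $\okey$ by letting $\cC_{i+1}/\cC_i$ be the scheme-theoretic closure of the Galois stable group
\[
\{a\in(\cG/\cC_i)(\okbar)\mid pa=0,\ v(a)\geq r_i\}.
\]
This definition commutes with extensions of complete discrete valuation fields, and all the assertions of the theorem can be checked after such an extension. So we may assume that the residue field is perfect, and then that $\cG=\Gamma[p^n]$ for a Barsotti-Tate group $\Gamma$.

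Starting from $\Gamma_0=\Gamma$, we construct isogenies
\[
\phi_i:\Gamma_i\to\Gamma_{i+1},\qquad\psi_i:\Gamma_{i+1}\to\Gamma_i,\qquad\psi_i\phi_i=p\qquad(0\leq i\leq n-1),
\]
where $\Hdg(\Gamma_i)=p^iw$ and $\phi_i$ is the quotient by the canonical subgroup $\Gamma_i[p]_{r_i}$. Suppose that $\Gamma_i$ is given with this Hodge height. Since $p^iw<p/(p+1)$, Theorem \ref{levelone} applies to it, and $\Gamma_{i+1}\simeq\Gamma_i^{(p)}$ modulo $m_K^{\geq 1-p^iw}$. The Frobenius twist raises $\det\Lie(V)$ to the $p$-th power, so
\[
\min\{\Hdg(\Gamma_{i+1}),\,1-p^iw\}=\min\{p^{i+1}w,\,1-p^iw\}.
\]
The assumption on $w$ says that
\begin{equation}\label{bound}
p^{i+1}w<1-p^iw\qquad\text{for }0\leq i\leq n-2.
\end{equation}
For these $i$ we thus have $\Hdg(\Gamma_{i+1})=p^{i+1}w$, and the construction continues.

Put $\Phi_i=\phi_{i-1}\cdots\phi_0$ and $\Psi_i=\psi_0\cdots\psi_{i-1}$, so that $\Psi_i\Phi_i=p^i$. As $\Ker(\Phi_i)$ is killed by $p^i$, the subgroup $\cG/\Ker(\Phi_i)$ of $\Gamma_i$ contains $\Gamma_i[p]$ for $i<n$. By induction on $i$, we obtain $\cC_i=\Ker(\Phi_i)$. In particular, $\cC_i$ has order $p^{id}$, and it is also the level $i$ canonical subgroup of $\cG[p^i]$.

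Let us prove (1). Modulo $m_K^{\geq 1-p^{n-1}w}$, each $\phi_i$ is the Frobenius followed by an isomorphism. Hence $\cC_n$ reduces to the kernel of $F^n$ on $\Gamma$. This is also its kernel on $\cG$, because $p^n=V^nF^n$. By (\ref{degree}), (\ref{dual}) and Theorem \ref{levelone} (2), we have
\[
\deg(\cG/\cC_n)=\deg(\Ker(\Psi_n))=\sum_{i=0}^{n-1}\deg(\Ker(\psi_i))=\sum_{i=0}^{n-1}p^iw=\delta_n,
\]
which is (a). By Theorem \ref{levelone} (3), the isogeny $\psi_i^\vee:\Gamma_i^\vee\to\Gamma_{i+1}^\vee$ is the quotient of $\Gamma_i^\vee$ by its canonical subgroup. Therefore $\cC'_n=\Ker(\Psi_n^\vee)=(\cG/\cC_n)^\vee$, which is (b). The first equality in (c) is the definition of $\cC_1$. Since $pw<p-w$, the second is a special case of (4), proved below.

Next we prove (2). Let $a\in\Gamma[p](\okbar)$ be a point outside $\cC_1$, and put $a_i=\Phi_i(a)$, so that $a_1\neq 0$. Suppose $a_i\neq 0$ for some $1\leq i\leq n-1$. As $\psi_{i-1}(a_i)=pa_{i-1}=0$, Lemma \ref{gap} (1) and (\ref{bound}) give
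\[
v(a_i)\leq p^{i-1}w/(p-1)<r_i.
\]
Thus $a_i$ is not in $\Ker(\phi_i)$, that is, $a_{i+1}\neq 0$. It follows that $a_n\neq 0$, and we have shown $\cC_n(\okbar)[p]=\cC_1(\okbar)$. So $\cC_n(\okbar)$ is a product of $d$ cyclic groups. It is killed by $p^n$ and has order $p^{nd}$, whence (d). Both sides of the inclusion $\cC_i(\okbar)\subseteq\cC_n(\okbar)[p^i]$ now have order $p^{id}$, whence (e).

For (3), assume $w<(p-1)/p^n$. This gives
\begin{equation}\label{range}
w/(p-1)<1-\delta_n\leq 1-w.
\end{equation}
Put $H=\Ker(\HT_{n-\delta_n})$, and note that $\omega_{\cG^\vee}=\omega_{\Gamma^\vee}/p^n\omega_{\Gamma^\vee}$ is free over $\okey/p^n\okey$. If $a\in\cC_n(\okbar)$, then $a^\vee$ factors through $\cG^\vee/\cC'_n$ by (b). This group has degree $\delta_n$ by (a), so $\HT(a)$ is killed by an element of valuation $\delta_n$. By freeness, $\HT(a)$ vanishes modulo $m_{\Kbar}^{\geq n-\delta_n}$. Thus $\cC_n(\okbar)\subseteq H$.

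Conversely, take $a\in H[p]$. The character $a^\vee$ of $\cG^\vee$ is the composite of $p^{n-1}:\cG^\vee\to\Gamma^\vee[p]$ with the character of $\Gamma^\vee[p]$ defined by $a$. On invariant differentials, the first map induces
\[
p^{n-1}:\omega_{\Gamma^\vee}/p\omega_{\Gamma^\vee}\to\omega_{\Gamma^\vee}/p^n\omega_{\Gamma^\vee}.
\]
Hence $a$ is killed by the map $\HT_{1-\delta_n}$ of $\Gamma[p]$. By (\ref{range}) and Theorem \ref{levelone} (4), it lies in $\cC_1$. So $H[p]$ has order at most $p^d$. Since $p^nH=0$, the order of $H$ is at most $p^{nd}$, and we conclude $H=\cC_n(\okbar)$.

Finally, for (4) it suffices to show $\cG^j=\cC_n$ for every rational number $j$ with
\[
p\delta_n/(p-1)<j\leq(p-w)/(p-1)=1+r_0.
\]
Lemma \ref{gap} (2) applied to $\Psi_n$ gives $(\cG/\cC_n)^j=0$, and thus $\cG^j\subseteq\cC_n$. On the other hand, $p^{n-1}:\cG\to\Gamma[p]$ is faithfully flat. By Theorem \ref{levelone} (5) and the assertion (2), we get
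\[
p^{n-1}\cG^j(\okbar)=\Gamma[p]^j(\okbar)\supseteq\cC_1(\okbar)=p^{n-1}\cC_n(\okbar).
\]
Since $\cC_n(\okbar)$ is free over $\bZ/p^n\bZ$, this means $\cG^j(\okbar)+p\,\cC_n(\okbar)=\cC_n(\okbar)$. Nakayama's lemma yields $\cG^j=\cC_n$.
\end{proof}

\begin{thebibliography}{Ha3}

\bibitem[AM]{AM} A. Abbes and A. Mokrane, \emph{Sous-groupes canoniques et cycles \'evanescents $p$-adiques pour les vari\'et\'es ab\'eliennes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{99} (2004), 117--162.

\bibitem[AG]{AG} F. Andreatta and C. Gasbarri, \emph{The canonical subgroup for families of abelian varieties}, Compos. Math. \textbf{143} (2007), 566--602.

\bibitem[Col]{Col} R. Coleman, \emph{The canonical subgroup of $E$ is $\mathrm{Spec}\,R[x]/(x^p+\frac{p}{E_{p-1}(E,\omega)}x)$}, Asian J. Math. \textbf{9} (2005), 257--260.

\bibitem[Fa]{Fa} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 905--961.

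\bibitem[Ha1]{Ha1} S. Hattori, \emph{Canonical subgroups via Breuil-Kisin modules}, Math. Z. \textbf{274} (2013), 933--953; arXiv:1012.1110.

\bibitem[Ha2]{Ha2} S. Hattori, \emph{Canonical subgroups via Breuil-Kisin modules for $p=2$}, J. Number Theory \textbf{137} (2014), 142--159; arXiv:1109.4212.

\bibitem[Ha3]{Ha3} S. Hattori, \emph{On lower ramification subgroups and canonical subgroups}, Algebra Number Theory \textbf{8} (2014), 303--330; arXiv:1208.5326.

\bibitem[Il]{Il} L. Illusie, \emph{D\'eformations de groupes de Barsotti-Tate (d'apr\`es A. Grothendieck)}, Ast\'erisque \textbf{127} (1985), 151--198.

\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[Na]{Na} A. Nath, \emph{Canonical subgroups and perfectoid Shimura varieties}, preprint (2026), arXiv:2612.42188.

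\bibitem[Ra]{Ra} J. Rabinoff, \emph{Higher-level canonical subgroups for $p$-divisible groups}, J. Inst. Math. Jussieu \textbf{11} (2012), 363--419.

\bibitem[Sch]{Sch} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. (2) \textbf{182} (2015), 945--1066.

\bibitem[Ta]{Ta} J. Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Ti1]{Ti1} Y. Tian, \emph{Canonical subgroups of Barsotti-Tate groups}, Ann. of Math. (2) \textbf{172} (2010), 955--988.

\bibitem[Ti2]{Ti2} Y. Tian, \emph{An upper bound on the Abbes-Saito filtration for finite flat group schemes and applications}, Algebra Number Theory \textbf{6} (2012), 231--242; arXiv:1004.4205.

\end{thebibliography}

\end{document}
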